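\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\colim}{\mathsf{colim}}
\DeclareMathOperator*{\limit}{\mathsf{lim}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Pair}{\mathsf{Pair}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Anch}{\mathsf{Anch}}
\newcommand{\Artin}{\mathsf{Artin}}
\newcommand{\Moduli}{\mathsf{Moduli}}
\newcommand{\MC}{\mathsf{MC}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\Conf}{\mathsf{Conf}}
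\newcommand{\THH}{\mathsf{THH}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\dL}{\partial_{\mathsf L}}
\newcommand{\dR}{\partial_{\mathsf R}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\fz}{\mathfrak z}
\newcommand{\DD}{\mathbb D}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\uno}{\mathbf 1}
\newcommand{\ot}{\otimes}

\begin{document}

\title{Poincar\'e/Koszul duality over a classical target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Poincar\'e/Koszul duality from formal neighborhoods of a point to formal neighborhoods of a scheme, in any characteristic and over the sphere spectrum. Formal $\cE_n$-moduli problems under an affine base $B$ are shown to be equivalent to $\cE_n$-algebras over the center of $B$ equipped with a map to $B$. The factorization homology of a moduli problem is then dual to that of its algebra, with the factorization homology of $B$ as dualizing object. The duality applies to deformation quantizations, to $n$-disk schemes with regular classical locus, and to ring spectra such as $MU$.
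\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

What becomes of Poincar\'e/Koszul duality when the classical target is larger than a point?

Ayala \& Francis prove in \cite{AF19} that an augmented $n$-disk algebra $A$ over a field satisfies
\[
\Bigl(\int_M A\Bigr)^\vee\simeq\int_M\MC_A:=\limit_{\mathsf{Spec}\,R\to\MC_A}\int_M R
\]
for every closed $n$-manifold $M$. Here $\MC_A$ is the formal moduli problem of $A$, and $R$ ranges over Artin algebras. By a theorem of Lurie \cite[Theorem 4.0.8]{DAGX}, every formal $\cE_n$-moduli problem over a field arises in this way. Ayala \& Francis interpret $\int_MX$ as the observables of a sigma model whose target $X$ is a formal neighborhood of a classical target $X_0$, and they point out that their theorem settles the case where $X_0$ is a point. That case excludes the deformation quantizations of a variety of positive dimension. It also excludes rings such as $\ZZ/p^2$ and $MU$, which are not algebras over a field.

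For $X_0=\mathsf{Spec}\,B$, the difficulty is to find the replacement for linear duality. A thickening $R\to B$ is rarely a $B$-algebra, so one cannot dualize over $B$. Our answer separates two roles played by the ground field. As the ring of scalars, it is replaced by the center $\cZ$ of $B$, that is, by $\cE_n$-Hochschild cohomology. As the dualizing object, it is replaced by $B$.

\begin{center}
\begin{tabular}{|l|l|l|}\hline
&\textbf{Over a point}&\textbf{Over $\mathsf{Spec}\,B$}\\\hline
scalars&$\Bbbk$&the center $\cZ$\\\hline
Koszul dual of $R$&$\DD^nR$&the centralizer $\fz(R)$ of $R\to B$\\\hline
controlling algebra&$A\to\Bbbk$&a $\cZ$-algebra $A\to B$\\\hline
duality&$\Hom_\Bbbk(-,\Bbbk)$&$\Hom_{\int_M\cZ}(-,\int_MB)$\\\hline
\end{tabular}
\end{center}

Let $\Bbbk$ be a connective $\cE_\infty$-ring. Let $B$ be a connective $n$-disk algebra over $\Bbbk$ with finitely many nonzero homotopy groups, such as an ordinary commutative algebra. No smoothness or finiteness is required of $B$. In the framed case, an \emph{Artin thickening} of $B$ is an algebra obtained from it by finitely many square-zero extensions by shifts $B[m]$, $m\geq0$. A \emph{formal moduli problem under $B$} is a space-valued functor on Artin thickenings satisfying the usual gluing condition. An \emph{anchored algebra} is a $\cZ$-algebra $A$ with a $\cZ$-linear algebra map to $B$. It defines a functor $\MC_A(R)=\Map(\fz(R),A)$.

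\begin{introthm}[Classification]\label{A}
For $\cE_n$-algebras, $A\mapsto\MC_A$ is an equivalence from anchored algebras to formal moduli problems under $B$.
\end{introthm}

For instance, formal moduli problems defined on finite local $\cE_n$-ring spectra with residue field $\FF_p$ are the same as algebras over the $\cE_n$-center of $\FF_p$ anchored to $\FF_p$. Our main theorem computes the factorization homology of every such moduli problem.

\begin{introthm}[Poincar\'e/Koszul duality over $B$]\label{B}
For every anchored $n$-disk algebra $A$ and every closed smooth $n$-manifold $M$, there is a natural equivalence
\[
\Hom_{\int_M\cZ}\Bigl(\int_MA,\int_MB\Bigr)~\simeq~\int_M\MC_A~.
\]
\end{introthm}

Theorem \ref{main} gives the statement for cobordisms and tangential structures, and Corollary \ref{codim} gives it in every codimension. The duality also globalizes. A connective $n$-disk scheme is a formal neighborhood of its classical locus, through its Postnikov tower, and we obtain the following formula without any completion.

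\begin{introthm}\label{C}
Let $n\geq2$, and let $X_0$ be a regular noetherian scheme of finite dimension. Let $\cO$ be a sheaf of connective oriented $n$-disk algebras with $\pi_0\cO=\cO_{X_0}$ and with each $\pi_j\cO$ coherent. Write $\cZ$ for the center of the sheaf $\cO_{X_0}$. For every closed oriented $n$-manifold $M$ there is an equivalence of sheaves
\[
\int_M\cO~\simeq~\Hom_{\int_M\cZ}\Bigl(\int_M\fz(\cO),\int_M\cO_{X_0}\Bigr)~.
\]
The same formula holds with $\cO_{X_0}$ replaced by $\ZZ$ and $\cO$ by a connective oriented $n$-disk ring spectrum with $\pi_0=\ZZ$ and finitely generated homotopy groups.
\end{introthm}

Corollary \ref{quant} is the corresponding statement for deformation quantizations, where $X_0$ may be singular.

\begin{remark}
For $B$ smooth and commutative in characteristic zero, Nest \& Tsygan \cite{NT} relate $\int_{S^1}\cZ$ to differential operators on differential forms; see also \cite{Beraldo} and \cite{Horel}. This suggests viewing $\int_MA$ as a system of linear differential equations on the space of classical fields. Theorem \ref{B} then says that the quantum observables are its solutions in the classical observables $\int_MB$. This picture explains our notation $\Sol$, but is not used in any proof.
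\end{remark}

When $B=\Bbbk$ is a field, Theorem \ref{A} is Lurie's theorem. In that case Theorem \ref{B} is the theorem of Ayala \& Francis, with the centralizer in the role of their Koszul duality functor. Our proofs use neither result. We do follow their common strategy of first treating Artin algebras and then resolving by their duals. Matsuoka \cite{Matsuoka} proves Poincar\'e/Koszul duality for complete filtered augmented algebras, and Malin \cite{Malin} gives a version for modules over the little disks operad. Both concern a single augmentation.

Theorem \ref{A} has commutative counterparts, in which formal moduli problems under a base are described by Lie algebroids \cite{Nuiten,CG} or partition Lie algebroids \cite{BM,BMN}. Our word ``anchor'' comes from there. Centers are known to control deformations of algebras and higher categories over Artin algebras with a fixed residue field \cite{Francis,DAGX,Farr,Iwanari}. Here the center instead serves as the ring of scalars. Francis, Gwilliam \& Kaipa \cite{FGK} use factorization homology and formal geometry to construct quantizations of mapping stacks in characteristic zero. To our knowledge, the results above are new once $B$ is not the ground ring.

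\begin{remark}
Our results have three limitations. The classification is proved for affine $B$. Artin thickenings are built from copies of $B$, so for $n=1$ they are iterated central extensions, as in Kapranov's theory \cite{Kapranov}; Example \ref{finite} gives cases in which this is no restriction. Finally, we work in the formal neighborhood of the constant maps $M\to X_0$, and say nothing about other components of the space of fields.
\end{remark}

In \textbf{Section 1} we review factorization homology and centralizers. In \textbf{Section 2} we construct Koszul duality over the center, together with the duality map. \textbf{Section 3} proves that this map is an equivalence for Artin algebras. A filtration reduces the problem to free algebras, and an induction on word length reduces that case to Atiyah duality. \textbf{Section 4} proves Theorems \ref{A} and \ref{B}. \textbf{Section 5} treats schemes, ring spectra, and Hochschild homology.

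\subsection*{Terminology}
We work with $\infty$-categories and homological gradings. Fix $n\geq1$ and a compact Lie group $G$ with a homomorphism to $\mathsf O(n)$. Manifolds are smooth and $G$-structured, and \emph{algebra} means $G$-structured $n$-disk algebra. The trivial group gives $\cE_n$-algebras, and $G=\mathsf O(n)$ gives the algebras of \cite{AF19}.

A \emph{base} is a stable presentable symmetric monoidal $\infty$-category $\cV$ whose tensor product preserves colimits in each variable. A \emph{base change} is a colimit-preserving symmetric monoidal functor between bases. We write $\Hom$ for mapping objects in $\cV$ and $\Map$ for mapping spaces. A \emph{$G$-object} is a functor $\mathsf BG\to\cV$. For such an $X$ with dualizable underlying object, put
\[
X^*:=(S^n\ot X)^\vee~,
\]
where $G$ acts on $S^n=(\RR^n)^+$. Then $X^{**}\simeq X$.

\section{Review of factorization homology and centralizers}

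\subsection{Factorization homology}
Algebras in a base $\cV$ form a presentable symmetric monoidal $\infty$-category $\Alg$ whose unit $\uno$ is initial. The forgetful functor to $G$-objects is conservative and preserves limits and sifted colimits. Its left adjoint is denoted $\FF$.

A \emph{cobordism} is a compact $n$-manifold $W$ with a partition $\partial W=\dL\sqcup\dR$. We write $\int_WC$ for factorization homology over the interior. It is a bimodule for the associative algebras $\int_{\dL}C$ and $\int_{\dR}C$, given by factorization homology over open collars. For a map $R\to B$, put
\[
\int_{W/\dR}R:=\int_WR\underset{\int_{\dR}R}\ot\int_{\dR}B~,
\]
and similarly for $\dL$. Put $UC:=\int_{\partial D^n}C$. We use the following facts from \cite{AF15}, \cite[\S5.5, \S7.3.4]{HA} and \cite{Francis}.

\begin{itemize}
\item[(F1)] $\int_MC$ is a colimit of tensor powers of $C$, indexed by the disjoint unions of disks in $M$. As a functor of $C$ it is symmetric monoidal, preserves sifted colimits, and commutes with base change.
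\item[(F2)] $\int_M\FF X$ is a sum over $w\geq0$. The summand of \emph{word length} $w$ is the colimit of a local system with fiber $X^{\ot w}$ on the unordered configuration space of $w$ points in $M$.
\item[(F3)] Suppose a class of objects contains $\uno$ and $C$ and is closed under tensor products and geometric realizations. Then it contains $\int_WC$, $\int_{\dL}C$ and $\int_{\dR}C$. This follows from $\ot$-excision by induction over handle decompositions.
\item[(F4)] Spectrum objects in $\Alg_{/B}$ are $G$-equivariant $UB$-modules $N$, with infinite loop object the split square-zero extension $B\ltimes N$. Let $L$ be the cotangent space, left adjoint to $Y\mapsto\uno\ltimes Y$. For augmented $C$ there is an equivalence $\int_{D^n/\partial}C\simeq\uno\oplus(S^n\ot LC)$ \cite[Corollary 2.29]{Francis}.
\end{itemize}
For a $G$-object $Y$ we abbreviate $B\langle Y\rangle:=B\ot(\uno\ltimes Y)\simeq B\ltimes(B\ot Y)$.

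\subsection{Centralizers}

\begin{theorem}[{\cite[\S5.3.1]{HA}}]\label{cent}
Each algebra map $f\colon R\to B$ has a centralizer: an algebra $\fz(f)$ with a map $\fz(f)\ot R\to B$ extending $f$, universal with this property. The adjoint map $\fz(f)\to\Hom_{UR}(R,B)$ is an equivalence in $\cV$. The center $\fz(\mathsf{id}_B)$ is an associative algebra object of $\Alg$, acting on $B$ by the universal map.
\end{theorem}

For $\cE_n$-algebras, these are Corollary 5.3.1.15 and Theorem 5.3.1.30 of \cite{HA}, with $\cE_n$-modules identified with $UR$-modules as in \cite{Francis}. In general, $\Alg$ is the homotopy fixed points of a symmetric monoidal $G$-action on $\cE_n$-algebras, and right adjoints pass to fixed points. Extending scalars, we have
\begin{equation}\label{zformula}
\fz(f)\simeq\Hom_{UB}\Bigl(\int_{D^n/\partial}R,~B\Bigr)~.
\end{equation}
For an augmented algebra $F$, its \emph{Koszul dual} is $\DD F:=\fz(F\to\uno)$.

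\subsection{Free algebras}
The tensor product of two free algebras is obtained from their coproduct by killing the Browder bracket.

\begin{lemma}\label{bracket}
For $G$-objects $X$ and $Y$, there is a natural pushout of augmented algebras
\[
\FF X\ot\FF Y~\simeq~\FF(X\oplus Y)\underset{\FF(\Sigma^{-1}S^n\ot X\ot Y)}\amalg\uno~.
\]
\end{lemma}

\begin{proof}
By base change, we may place $X$ in bidegree $(1,0)$ and $Y$ in bidegree $(0,1)$. In bidegree $(1,1)$, the map $\FF(X\oplus Y)\to\FF X\ot\FF Y$ is
\[
\Conf_2(\RR^n)_+\ot X\ot Y\longrightarrow X\ot Y~,
\]
with cofiber $S^n\ot X\ot Y$. This defines the pushout $P$ and a map $P\to\FF X\ot\FF Y$. The map is an equivalence in bidegrees $(a,b)$ with $a,b\leq1$.

Suppose the map is an equivalence in all bidegrees below $d$. Resolving by free algebras shows that its cofiber in bidegree $d$ is the cofiber of the map on cotangent spaces in that bidegree. So $LP\to L(\FF X\ot\FF Y)$ is an equivalence for $a,b\leq1$. Both sides vanish in the remaining bidegrees. For the source, this holds because $L$ preserves pushouts. For the target, it follows from (F4), because $\int_{D^n/\partial}$ is symmetric monoidal. Induction on $d$ finishes the proof.
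\end{proof}

\begin{lemma}\label{freedual}
Let $X$ be a dualizable $G$-object.
\begin{enumerate}
\item There is a natural equivalence $\DD\FF X\simeq\uno\ltimes X^*$. For every algebra $B$, the map $B\ot\DD\FF X\to\fz(\FF X\to\uno\to B)$ is an equivalence.
\item For every augmented algebra $F'$, the map $\DD\FF X\ot\DD F'\to\DD(\FF X\ot F')$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the fiber of $\fz(\FF X\to\uno\to B)\to B$. A map $Y\to J$ is a map $\FF X\ot\FF Y\to B$ extending the trivial map on $\FF(X\oplus Y)$. By Lemma \ref{bracket}, this is a map $S^n\ot X\ot Y\to B$. So $J\simeq B\ot X^*$, naturally in $B$, which proves the second claim of (1).

The functor $Y\mapsto\DD\FF(Y^*)$ therefore has augmentation ideal $Y$, and it preserves finite limits. It lifts to spectrum objects, so (F4) identifies it with $Y\mapsto\uno\ltimes Y$.

Universal properties give $\DD(\FF X\ot F')\simeq\fz(\FF X\to\uno\to\DD F')$. So (2) is (1) with $B=\DD F'$.
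\end{proof}

\section{Koszul duality over the center}

An \emph{action} is an associative algebra object $\cZ$ of $\Alg$ together with a left $\cZ$-module $B$ in $\Alg$. In this section the action is arbitrary, so that we may change the base freely.

\subsection{Anchored algebras}

\begin{definition}
The $\infty$-category of \emph{anchored algebras} is $\Anch:=\mathsf{LMod}_\cZ(\Alg)_{/B}$. For $A\in\Anch$, let $I(A)$ be the $G$-object which is the fiber of the anchor $A\to B$. For $R\in\Alg_{/B}$, the space $\Pair(A,R)$ of \emph{pairings} is the fiber of the restriction map
\[
\Map_\cZ(A\ot R,B)\longrightarrow\Map_\cZ(A,B)\times\Map(R,B)
\]
over the two structure maps.
\end{definition}

The $\infty$-category $\Anch$ is presentable, with initial object $\cZ$. The functor $I$ is conservative and preserves sifted colimits. Its left adjoint is $K(X):=\cZ\ot\FF X$, anchored through the augmentation of $\FF X$. Call $A$ \emph{induced} if it has the form $\cZ\ot C$ with $C\in\Alg_{/B}$. The bar resolution $\cZ^{\ot\bullet+1}\ot A$ presents every $A$ as a geometric realization of induced objects.

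\begin{prop}\label{adj}
There are contravariant functors $\fz\colon\Alg_{/B}\to\Anch$ and $\DD\colon\Anch\to\Alg_{/B}$, with natural equivalences
\[
\Map(A,\fz(R))\simeq\Pair(A,R)\simeq\Map(R,\DD A)~.
\]
The algebra underlying $\fz(R)$ is the centralizer of $R\to B$, and $\DD(\cZ\ot C)$ is the centralizer of $C\to B$.
\end{prop}

\begin{proof}
For $f\colon R\to B$ and $g\colon C\to B$, Theorem \ref{cent} gives
\[
\Map_{/B}(C,\fz(f))\simeq\Pair(\cZ\ot C,R)\simeq\Map_{/B}(R,\fz(g))~.
\]
The functor $\Pair(-,R)$ takes sifted colimits to limits. By the bar resolution, $\Pair(A,-)$ is thus a limit of representable functors, and so is representable.

The first equivalence shows that $\Pair(-,R)$ takes finite coproducts of induced objects to products. Using bar resolutions again, it does so for all finite coproducts. It therefore takes all colimits to limits, and is representable. The same equivalence identifies the underlying algebra of the representing object.
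\end{proof}

For $\cZ=B=\uno$, anchored algebras are augmented algebras, and both functors are the Koszul dual.

\subsection{Cells}
Given a map $\Sigma^{-1}N\to I(A)$, write $A\cup N$ for the pushout of $\cZ\leftarrow K(\Sigma^{-1}N)\to A$. We say that it is obtained by attaching the \emph{cell} $N$. For dualizable $N$, Lemma \ref{freedual} gives $\DD K(N)\simeq B\langle N^*\rangle$, and hence
\begin{equation}\label{celldual}
\DD(A\cup N)\simeq\DD A\times_{B\langle\Sigma N^*\rangle}B~.
\end{equation}
Call $A$ \emph{finite} if it is obtained from $\cZ$ by attaching finitely many dualizable cells.

\begin{lemma}\label{bc}
For $A$ finite and $\Phi$ a base change, the map $\Phi\DD A\to\DD\Phi A$ is an equivalence.
\end{lemma}

\begin{proof}
This holds for $K(N)$ by Lemma \ref{freedual}. The functor $\Phi$ preserves pushouts of anchored algebras. Being exact, it also preserves pullbacks of algebras. Now apply \eqref{celldual} inductively.
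\end{proof}

\subsection{The duality map}
For a cobordism with $\dL=\emptyset$, we define
\[
\Sol_W(A):=\Hom_{\int_W\cZ}\Bigl(\int_WA,\int_WB\Bigr)~.
\]
In general we must also impose linearity along $\dL$, which we do as follows.

Triples $(P,E,Q)$, with $P$ and $Q$ associative algebras and $E$ a bimodule, form a symmetric monoidal $\infty$-category. Let $T(C)=(\int_{\dL}C,\int_WC,\int_{\dR}C)$. Let $T_{\mathsf L}(C)$ be obtained by restricting the third entry to $\uno$, and $T_{\mathsf R}(C)$ by restricting the first. These functors are symmetric monoidal, as are the transformations $T_{\mathsf L}\to T\leftarrow T_{\mathsf R}$.

Given an algebra map $q\colon Q\to\int_{\dR}B$ and a right $Q$-module $N$, consider the space of $T_{\mathsf L}(\cZ)$-linear maps
\[
T_{\mathsf L}(A)\ot(\uno,N,Q)\longrightarrow T(B)
\]
given by the anchor on the first entry and by $q$ on the third. This construction takes sifted colimits in $A$ to limits. For $A=\cZ\ot C$, the space is $\Map_Q(N,\Sol_W(A))$, where
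\begin{equation}\label{solind}
\Sol_W(\cZ\ot C)=\Hom_{\int_{\dL}C}\Bigl(\int_WC,\int_WB\Bigr)~.
\end{equation}
By the bar resolution, for every $A$ the space is $\Map_Q(N,\Sol_W(A))$ for a right $\int_{\dR}B$-module $\Sol_W(A)$. The functor $\Sol_W$ takes sifted colimits to limits, and it agrees with the previous definition when $\dL=\emptyset$.

A pairing gives a map $T_{\mathsf L}(A)\ot T_{\mathsf R}(R)\to T(A\ot R)\to T(B)$, and hence the \emph{duality map}
\[
\theta\colon\int_{W/\dR}R\longrightarrow\Sol_W(A)~.
\]
It is natural in the pairing and compatible with base change. For $\cZ=B=\uno$, its target is $(\int_{W/\dL}A)^\vee$.

\section{Filtrations}

\subsection{Main results}
The first result is a graded duality, valid in any base.

\begin{prop}\label{free}
Let $N$ be a graded dualizable $G$-object concentrated in finitely many positive weights, and let $F=\FF N$. For every cobordism $W$, each weight of $\int_{W/\dL}F$ is dualizable, and
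\[
\theta\colon\int_{W/\dR}\DD F\longrightarrow\Bigl(\int_{W/\dL}F\Bigr)^\vee
\]
is an equivalence of graded objects.
\end{prop}

The second result requires a t-structure.

\begin{convention}\label{conv}
Except in \S\ref{sec.filt} and \S\ref{sec.free}, from now on $\cV$ is the $\infty$-category of sheaves of $\Bbbk$-modules on a noetherian space $X_0$ of finite Krull dimension, possibly a point. Here $\Bbbk$ is a connective $\cE_\infty$-ring. The algebra $B$ is connective and bounded above, and $\cZ$ is its center.
\end{convention}

We use only standard properties of $\cV$. Its unit is compact and connective, and connective objects are closed under tensor products. Its t-structure is left and right complete and is compatible with filtered colimits. Note that $\cZ=\Hom_{UB}(B,B)$ is bounded above, since $UB$ and $B$ are connective.

\begin{definition}\label{artin}
A $G$-object $Y$ is \emph{finite connective} if its underlying object is a finite iterated extension of objects $\uno[m]$ with $m\geq0$. An \emph{elementary extension} of $R\in\Alg_{/B}$ is a pullback $R\times_{B\langle\Sigma Y\rangle}B$, formed over $B$, with $Y$ finite connective. The full subcategory $\Artin_B\subset\Alg_{/B}$ consists of the algebras obtained from $B$ by finitely many elementary extensions. An anchored algebra is \emph{small} if it is obtained from $\cZ$ by attaching finitely many cells $Y^*$, with each $Y$ finite connective.
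\end{definition}

\begin{theorem}\label{affine}
The functors $\fz$ and $\DD$ restrict to inverse equivalences between $\Artin_B^{\op}$ and small anchored algebras. For every $R\in\Artin_B$ and every cobordism $W$, the map
\[
\theta\colon\int_{W/\dR}R\longrightarrow\Sol_W(\fz(R))
\]
is an equivalence.
\end{theorem}

\subsection{Filtered objects}\label{sec.filt}
A filtered object is a functor $N\colon(\ZZ,\leq)\to\cV$. Filtered objects form a base under Day convolution. We call $N_i$ the $i$th \emph{stage}, put $N_\infty=\colim_iN_i$, and call $N$ \emph{complete} if $\limit_iN_i=0$. The notation $X(w)$ stands for the filtered object which is $X$ in stages $\geq w$ and zero below. It also stands for the graded object concentrated in weight $w$. The functors $X\mapsto X(0)$, $N\mapsto N_\infty$ and $\gr$ are base changes. We regard an action as filtered or graded by placing it in weight zero.

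Let $P$ be an associative algebra in $\cV$, let $E$ be a $P$-module, and let $N$ be a filtered $P$-module. The filtered mapping object has stages
\begin{equation}\label{filthom}
\Hom_P(N,E(0))_i\simeq\Hom_P(N_\infty/N_{-i-1},E)~.
\end{equation}
Indeed, both sides take colimits in $N$ to limits, and they agree on the objects $(P\ot X)(w)$. It follows that this mapping object is complete, with associated graded $\Hom_P(\gr N,E)$.

\begin{lemma}\label{filtsol}
Let $A$ be a filtered anchored algebra which vanishes in negative stages. Then $\Sol_W(A)$ is complete and is constant in stages $\geq0$. The natural maps $\Sol_W(A)_0\to\Sol_W(A_\infty)$ and $\gr\,\Sol_W(A)\to\Sol_W(\gr A)$ are equivalences.
\end{lemma}

\begin{proof}
These properties pass to totalizations, so we may assume that $A=\cZ\ot C$ with $C$ vanishing in negative stages. By \eqref{solind}, $\Sol_W(A)$ has the form \eqref{filthom}, with $P=\int_{\dL}B$, $N=\int_{W/\dL}C$ and $E=\int_WB$. Since $N$ vanishes in negative stages, all the claims follow.
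\end{proof}

\subsection{Support for Proposition \ref{free} (free algebras)}\label{sec.free}
Here $\cZ=B=\uno$. For a dualizable $G$-object $X$, grade $F=\FF X$ by word length, and let $\theta_w(X)$ be the component of $\theta$ in weight $-w$. We show, in every base, that $(\int_{W/\dL}F)_w$ is dualizable and that $\theta_w(X)$ is an equivalence. Applying this to $N$, in the base of graded objects, proves the proposition, because each weight involves only finitely many word lengths. The case $w=0$ is clear.

\smallskip\noindent\emph{Step 1: reduction to cross effects.}
Regard the source and target of $\theta_w$ as functors of $Y=X^*$. Let $\mathcal H$ be the class of functors generated under colimits and shifts by $Y\mapsto Y^{\ot w}$.

The source is the weight $-w$ part of $\int_{W/\dR}(\uno\ltimes Y(-1))$. It lies in $\mathcal H$ by (F1).

Configuration spaces of interiors of compact manifolds have the homotopy type of finite complexes. Moreover, the normalized bar construction computing $(\int_{W/\dL}F)_w$ has finitely many nonzero terms. So by (F2), this functor lies in the thick subcategory generated by $X\mapsto X^{\ot w}$. Hence its values are dualizable, and its dual lies in $\mathcal H$.

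For $H\in\mathcal H$, the natural map $\mathsf{cr}_wH(Y,\dots,Y)_{h\Sigma_w}\to H(Y)$ from the $w$th cross effect is an equivalence. This holds for the generator, and both sides preserve colimits in $H$. It therefore suffices to show that $\mathsf{cr}_w\theta_w$ is an equivalence. Place objects $X_1,\dots,X_w$ in the standard multidegrees $e_1,\dots,e_w\in\ZZ^w$. Then $\mathsf{cr}_w\theta_w$ is the component of multidegree $-(1,\dots,1)$ of the map $\theta$ for $\FF(X_1\oplus\dots\oplus X_w)$.

\smallskip\noindent\emph{Step 2: word length one.}
The map $\FF Y\to\DD F$ is an equivalence in weights $\geq-1$. So we may use the pairing $\mu\colon\FF X\ot\FF Y\to\uno$, which corresponds under Lemma \ref{bracket} to the evaluation $e\colon S^n\ot X\ot Y\to\uno$.

Through the tangential structure, $G$-objects define local systems on every manifold $M$. Write $\mathsf C_*$ for chains with these coefficients. In bidegree $(1,1)$, the map $\int_M\FF(X\oplus Y)\to\int_M(\FF X\ot\FF Y)$ is
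\[
\mathsf C_*(\Conf_2M;X\boxtimes Y)\longrightarrow\mathsf C_*(M\times M;X\boxtimes Y)~.
\]
Its cofiber is $\mathsf C_*(M;S^n\ot X\ot Y)$, by excision to a tubular neighborhood of the diagonal. As $\mu$ is trivial on $\FF(X\oplus Y)$, it induces a map from this cofiber to $\uno$, naturally in $M$. Such a natural map is determined by its value on $\RR^n$, which is $e$.

The boundary actions are defined by including the disjoint union of a collar and its complement. So the nullhomotopies through which the pairing descends to relative chains are those supplied by $\Conf_2$. Consequently $\theta_1(X)$ is adjoint to the composite
\[
\mathsf C_*(W,\dL;X)\ot\mathsf C_*(W,\dR;Y)\longrightarrow\mathsf C_*(W;S^n\ot X\ot Y)\xrightarrow{~e~}\uno~,
\]
whose first map is the collapse onto the diagonal. This is the pairing of Atiyah duality for the cobordism $W$, with local coefficients \cite{Atiyah}. It is perfect.

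\smallskip\noindent\emph{Step 3: induction.}
Let $w\geq2$, and assume the claim in smaller word lengths for all bases. In the multigraded base of Step 1, put $X'=X_1\oplus\dots\oplus X_{w-1}$ and $F'=\FF X'\ot\FF X_w$. By Lemma \ref{freedual}(2) and (F1), the map $\theta$ for $F'$ in multidegree $-(1,\dots,1)$ is the tensor product of a summand of $\theta_{w-1}(X')$ with $\theta_1(X_w)$. So it is an equivalence.

By Lemma \ref{bracket}, $F'=\FF(X'\oplus X_w)\cup N'$ with $N'=S^n\ot X'\ot X_w$. Filter $F'$ by placing $X'\oplus X_w$ in stage $0$ and the cell $N'$ in stage $1$. The attaching map is null on associated graded objects, so
\[
\gr F'\simeq\FF\bigl(X'\oplus X_w\oplus N'(1)\bigr)~.
\]
Lemmas \ref{bc} and \ref{filtsol} lift $\theta$ to a filtered map whose associated graded is the map $\theta$ for $\gr F'$.

In multidegree $-(1,\dots,1)$, the dual of $N'$ occurs at most once in any tensor power, because $N'$ involves $X_w$. So in this multidegree both filtered objects vanish in stages $\leq-2$ and are constant in stages $\geq0$. We obtain a cofiber sequence of maps
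\[
\gr_{-1}\theta\longrightarrow\theta\longrightarrow\gr_0\theta~.
\]
The first is a summand of $\theta_{w-1}(X'\oplus X_w\oplus N')$, and so is an equivalence. We showed above that the second is an equivalence. The third is $\mathsf{cr}_w\theta_w$, which is therefore an equivalence too. By Step 1, this proves Proposition \ref{free}.\qed

\subsection{Support for Theorem \ref{affine} (Artin algebras)}
We return to Convention \ref{conv}. The next lemma gives a cell filtration of the kind used in \cite{GKRW}.

\begin{lemma}\label{lift}
Let $A$ be small, with cells $N_1,\dots,N_r$. There are integers $w_j>0$ and a finite filtered anchored algebra $\widetilde A$, with cells $N_j(w_j)$, such that $\widetilde A_\infty\simeq A$ and $\gr\widetilde A\simeq K(N)$, where $N=\bigoplus_jN_j(w_j)$.
\end{lemma}

\begin{proof}
We induct on $r$. Suppose $\widetilde A$ has been constructed, and let $\alpha\colon\Sigma^{-1}N_{r+1}\to I(A)$ be the next attaching map.

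Each $N_j$ is built from objects $\uno[m]$ with $m\leq-n$, and the configuration space of $\ell$ points in $\RR^n$ has dimension $n\ell$. So each weight of $\FF N$ is built from finitely many $\uno[m]$ with $m\leq0$. Since $\cZ$ and $B$ are bounded above, the stages $I(\widetilde A)_i$ are bounded above uniformly in $i$.

The object underlying $N_{r+1}$ is compact. Homotopy $G$-fixed points commute with uniformly bounded above filtered colimits of spectra, because $\mathsf BG$ has finite skeleta. Hence $\alpha$ factors through some stage $w-1\geq0$. Attach the cell $N_{r+1}(w)$ along
\[
\Sigma^{-1}N_{r+1}(w)\longrightarrow\Sigma^{-1}N_{r+1}(w-1)\longrightarrow I(\widetilde A)~.
\]
This map recovers $\alpha$ on colimits and is null on associated graded objects.
\end{proof}

Call a filtered object \emph{good} if its stages are connective, it is constant in stages $\geq0$, and the connectivity of its $i$th stage tends to infinity as $i\to-\infty$. Good objects are complete.

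\begin{lemma}\label{good}
For $\widetilde A$ as in Lemma \ref{lift} and $\widetilde R=\DD\widetilde A$, the filtered object $\int_{W/\dR}\widetilde R$ is good.
\end{lemma}

\begin{proof}
By \eqref{celldual}, $\widetilde R$ is a finite extension of $B(0)$ and the objects $(B\ot N_j^*)(-w_j)$. So it is good. By (F3), it suffices to show that good objects are closed under tensor products and geometric realizations. Only the growth of connectivity needs comment.

The $i$th stage of $E\ot E'$ is a colimit of objects $E_a\ot E'_b$ with $a+b\leq i$. In each of these, one index is at most $i/2$ and the other factor is connective. For a simplicial diagram of connective objects, the homotopy of the realization in degrees $\leq d$ depends only on the $(d+1)$-skeleton, which is a finite colimit. These observations prove the two claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
Let $A$ be small and let $R=\DD A$. Choose $\widetilde A$ as in Lemma \ref{lift}, and put $\widetilde R=\DD\widetilde A$ and $F=\FF N$. Lemmas \ref{bc} and \ref{freedual} give
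\[
\widetilde R_\infty\simeq R~,\qquad\gr\widetilde A\simeq\cZ\ot F~,\qquad\gr\widetilde R\simeq B\ot\DD F~.
\]
The graded pairing is the tensor product of the action $\cZ\ot B\to B$ with the pairing $F\ot\DD F\to\uno$.

We first show that $\theta\colon\int_{W/\dR}R\to\Sol_W(A)$ is an equivalence. By Lemmas \ref{filtsol} and \ref{good}, it is stage $0$ of a map between complete filtered objects. By \eqref{solind}, the associated graded map is
\[
\int_WB\ot\int_{W/\dR}\DD F\longrightarrow\Hom\Bigl(\int_{W/\dL}F,\int_WB\Bigr)~,
\]
where the boundary conditions for $F$ and $\DD F$ are their augmentations. This is an equivalence by Proposition \ref{free}. Hence so is $\theta$.

Next we show that $A\to\fz(R)$ is an equivalence. Let $E=\int_{D^n/\partial}\widetilde R$, which is good. By \eqref{zformula} and \eqref{filthom},
\[
\fz(\widetilde R)_i\simeq\Hom_{UB}(E_\infty/E_{-i-1},B)~.
\]
This vanishes for $i<0$, as does $\widetilde A_i$. Since $B$ is bounded above and the connectivity of $E_{-i-1}$ tends to infinity, its colimit over $i$ is $\Hom_{UB}(E_\infty,B)\simeq\fz(R)$. So it suffices to show that $\widetilde A\to\fz(\widetilde R)$ is an equivalence on associated graded objects.

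Put $E'=\int_{D^n/\partial}\DD F$, so that $\gr E\simeq B\ot E'$. The graded map is
\[
\cZ\ot F\longrightarrow\Hom_{UB}(B\ot E',B)\simeq\Hom(E',\cZ)~.
\]
The last equivalence is where we use that $\cZ$ is the center. The map is induced by the pairing $F\ot E'\to\uno$. This pairing is perfect in each weight, by Proposition \ref{free} for $W=D^n$ with $\dL=\emptyset$. So the map is an equivalence.

It follows that $\DD$ is fully faithful on small objects. By \eqref{celldual}, it takes them to Artin algebras. Conversely, consider an elementary extension of $\DD A$, defined by a map $\DD A\to B\langle\Sigma Y\rangle=\DD K(\Sigma^{-1}Y^*)$. By full faithfulness, this map comes from a map $K(\Sigma^{-1}Y^*)\to A$. The extension is then $\DD(A\cup Y^*)$. So every Artin algebra is the dual of a small anchored algebra, which completes the proof.
\end{proof}

\section{Factorization homology of formal moduli problems}

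In this section $X_0$ is a point, so that $\cV$ is $\Bbbk$-modules.

\subsection{Formal moduli}

\begin{definition}
A \emph{formal moduli problem under $B$} is a functor $X\colon\Artin_B\to\mathsf{Spaces}$ with $X(B)$ contractible which preserves the pullback squares defining elementary extensions. These form an $\infty$-category $\Moduli_B$. Let $\Artin_X$ be the $\infty$-category of pairs $(R,x)$ with $x\in X(R)$. Following \cite{AF19}, put
\[
\int_{W/\dR}X:=\limit_{(R,x)\in\Artin_X}\int_{W/\dR}R~.
\]
For an anchored algebra $A$, put $\MC_A(R):=\Map(\fz(R),A)$.
\end{definition}

By the proof of Theorem \ref{affine}, $\fz$ takes elementary extensions to cell attachments. So $\MC_A$ is a formal moduli problem. The functor $\MC$ has the left adjoint
\[
X\longmapsto A_X:=\colim_{(R,x)\in\Artin_X^{\op}}\fz(R)~.
\]
This colimit is sifted. Indeed, induction on the elementary extensions defining $R'$ shows that $R\times_BR'$ is Artin and that $X(R\times_BR')\simeq X(R)\times X(R')$. So $\Artin_X$ has finite products.

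The following two statements contain Theorems \ref{A} and \ref{B}.

\begin{theorem}\label{class}
The functor $\MC\colon\Anch\to\Moduli_B$ is fully faithful. It is an equivalence if $G$ is trivial.
\end{theorem}

\begin{theorem}[Poincar\'e/Koszul duality over $B$]\label{main}
For every anchored algebra $A$ and every cobordism $W$, there is a natural equivalence
\[
\Sol_W(A)~\simeq~\int_{W/\dR}\MC_A~.
\]
\end{theorem}

\begin{proof}
Let $X=\MC_A$. By Theorem \ref{class}, the counit $A_X\to A$ is an equivalence. Since $\Sol_W$ takes sifted colimits to limits, Theorem \ref{affine} gives
\[
\Sol_W(A)\xrightarrow{\ \simeq\ }\limit_{(R,x)}\Sol_W(\fz(R))\xleftarrow{\ \simeq\ }\limit_{(R,x)}\int_{W/\dR}R~.\qedhere
\]
\end{proof}

Thus Koszul duality commutes with compactification along a closed manifold of any dimension.

\begin{cor}\label{codim}
Let $1\leq j\leq n$, and let $N$ be a closed $(n-j)$-manifold with a $G$-structure on $TN\oplus\RR^j$. There is an equivalence of $\cE_j$-algebras
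\[
\DD\Bigl(\int_{N\times\RR^j}A\Bigr)~\simeq~\limit_{(R,x)\in\Artin_{\MC_A}}\int_{N\times\RR^j}R~,
\]
where $\DD$ is formed using the action of $\int_{N\times\RR^j}\cZ$ on $\int_{N\times\RR^j}B$.
\end{cor}

\begin{proof}
The symmetric monoidal functor $\int_{N\times\RR^j}$ preserves pairings. So it gives maps of $\cE_j$-algebras $\int_{N\times\RR^j}R\to\DD(\int_{N\times\RR^j}\fz(R))$.

For any anchored $\cE_j$-algebra $A'$, the map $\theta\colon\DD A'\to\Sol_{D^j}(A')$, with $\dL=\partial D^j$, is an equivalence. This is Theorem \ref{cent} when $A'$ is induced, and both sides take sifted colimits to limits. By the Fubini property of factorization homology, the maps above are therefore the maps $\theta$ for $W=N\times D^j$ with $\dL=\partial W$. They are equivalences by Theorem \ref{affine}. Now pass to the limit as in Theorem \ref{main}.
\end{proof}

\subsection{Support for Theorem \ref{class} (resolving by small algebras)}
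For $m\geq n+\dim G$, the anchored algebra $K_m:=K(G_+\ot\Bbbk[-m])$ is small. Let $R_m=\DD K_m$ be its dual Artin algebra. We have
\[
\MC_A(R_m)\simeq\Map(K_m,A)\simeq\Omega^\infty(I(A)[m])~.
\]

\begin{lemma}\label{tangent}
For every formal moduli problem $X$, the unit $X(R_m)\to\MC_{A_X}(R_m)$ is an equivalence.
\end{lemma}

\begin{proof}
Every spectrum $E$ is naturally the colimit of the spectra $\Sigma^{-m}\Sigma^\infty\Omega^\infty(E[m])$. Proposition \ref{adj} gives $\Omega^\infty(I(\fz(R))[m])\simeq\Map(R,R_m)$. Since $I$ preserves sifted colimits,
\[
I(A_X)\simeq\colim_m\Sigma^{-m}\Sigma^\infty\Bigl(\colim_{(R,x)}\Map(R,R_m)\Bigr)\simeq\colim_m\Sigma^{-m}\Sigma^\infty X(R_m)~.
\]
The second equivalence is the Yoneda lemma. Pointed and unpointed colimits agree here, because the indexing category is weakly contractible.

Now $R_m\simeq B\times_{R_{m+1}}B$ is an elementary extension, so $X(R_m)\simeq\Omega X(R_{m+1})$. The spaces $X(R_m)$ thus form an $\Omega$-spectrum, and $X(R_m)\simeq\Omega^\infty(I(A_X)[m])$ through the unit.
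\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Take $X=\MC_A$. By Lemma \ref{tangent} and the triangle identity, the counit $A_X\to A$ induces an equivalence on $\Omega^\infty(I(-)[m])$ for all large $m$. Since $I$ is conservative, the counit is an equivalence. So $\MC$ is fully faithful.

Now let $G$ be trivial and let $X$ be arbitrary. Then $R_m=B\langle\Bbbk[m-n]\rangle$, so the unit $X\to\MC_{A_X}$ is an equivalence on each $B\langle\Bbbk[i]\rangle$ with $i\geq0$. A cofiber sequence $Y'\to Y\to Y''$ of finite connective modules presents $B\langle Y\rangle$ as the elementary extension $B\langle Y''\rangle\times_{B\langle\Sigma Y'\rangle}B$. By induction on the number of cells, the unit is an equivalence on $B\langle Y\rangle$ for all finite connective $Y$. By induction on elementary extensions, it is an equivalence on all of $\Artin_B$.
\end{proof}

\section{Schemes, ring spectra, and Hochschild homology}

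\subsection{Formal neighborhoods of a scheme}
We again allow any $X_0$ as in Convention \ref{conv}. The factorization homology of a sheaf of algebras is a sheaf. Its global sections are what \cite{AF19} calls factorization homology with coefficients in the corresponding scheme.

\begin{prop}\label{tower}
Let $\dots\to R_2\to R_1$ be a tower in $\Alg_{/B}$ in which each $R_j$ is Artin locally on $X_0$. For every cobordism $W$,
\[
\limit_j\int_{W/\dR}R_j~\simeq~\Sol_W\bigl(\colim_j\fz(R_j)\bigr)~.
\]
\end{prop}

\begin{proof}
Restriction to an open subset is a base change which preserves limits and mapping objects. So it commutes with centralizers and with $\Sol_W$. By Theorem \ref{affine}, the map $\theta$ is therefore an equivalence for each $R_j$. Pass to the limit.
\end{proof}

\begin{cor}\label{quant}
Let $\Bbbk$ be an ordinary commutative ring. Let $\cO_\hbar$ be a sheaf of $\Bbbk[\hbar]$-linear algebras on $X_0$ with $\cO_\hbar\ot_{\Bbbk[\hbar]}\Bbbk\simeq B$. For every closed manifold $M$,
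\[
\limit_j\int_M\cO_\hbar/\hbar^j~\simeq~\Hom_{\int_M\cZ}\Bigl(\int_M\colim_j\fz(\cO_\hbar/\hbar^j),\int_MB\Bigr)~.
\]
Here all constructions may be taken over $\Bbbk$, or all over $\Bbbk[\hbar]$.
\end{cor}

\begin{proof}
The commutative $\Bbbk[\hbar]$-algebra $\Bbbk[\hbar]/\hbar^{j+1}$ is a square-zero extension of $\Bbbk[\hbar]/\hbar^j$ by $\Bbbk$. So it is a pullback of $\Bbbk\to\Bbbk\ltimes\Bbbk[1]$. Tensoring with $\cO_\hbar$ shows that $\cO_\hbar/\hbar^{j+1}$ is an elementary extension of $\cO_\hbar/\hbar^j$, with $Y=\uno$. Apply Proposition \ref{tower}.
\end{proof}

\begin{theorem}\label{postnikov}
Let $G$ be connected. Let $\cO$ be a connective algebra in $\cV$, and put $B=\pi_0\cO$. If $n=1$, assume that $B$ is commutative and that each $\pi_j\cO$ is a symmetric bimodule. Suppose that each $\pi_j\cO$ locally has a finite resolution by finite free $B$-modules. Then for every cobordism $W$, the map
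\[
\theta\colon\int_{W/\dR}\cO\longrightarrow\Sol_W(\fz(\cO))
\]
is an equivalence.
\end{theorem}

\begin{proof}
Put $R_j=\tau_{\leq j}\cO$. By \cite[Corollary 7.4.1.28]{HA}, $R_j\to R_{j-1}$ is a square-zero extension by $(\pi_j\cO)[j]$. This description is natural, and hence $G$-equivariant. The module $\pi_j\cO$ is discrete and $G$ is connected. So as an equivariant $UR_{j-1}$-module, it is restricted from an ordinary $B$-module. Thus
\[
R_j\simeq R_{j-1}\times_{B\ltimes\Sigma N}B~,\qquad N=(\pi_j\cO)[j]~.
\]

For a cofiber sequence $N'\to N\to N''$ of $B$-modules, we have
\[
B\ltimes\Sigma N'\simeq(B\ltimes\Sigma N)\times_{B\ltimes\Sigma N''}B~.
\]
So an extension by $N$ is an extension by $N''$ followed by an extension by $N'$. Locally, $N$ is a finite iterated extension of modules $B[m]$ with $m\geq0$. Hence each $R_j$ is locally Artin, and Proposition \ref{tower} applies.

By (F1), the fiber of $\int_{W/\dR}\cO\to\int_{W/\dR}R_j$ is $(j+1)$-connective. So $\int_{W/\dR}\cO$ is the limit of this tower. The same estimate for $W=D^n$, together with \eqref{zformula} and the discreteness of $B$, shows that $\colim_j\fz(R_j)\to\fz(\cO)$ is an equivalence.
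\end{proof}

Coherent sheaves on a regular scheme locally have finite free resolutions, as do finitely generated abelian groups. So the case $G=\mathsf{SO}(n)$ of Theorem \ref{postnikov} gives Theorem \ref{C}.

\subsection{Ring spectra}
Now let $X_0$ be a point.

\begin{example}\label{finite}
Let $G$ be trivial and $n\geq2$. Let $B$ be a noetherian ring over which finitely generated modules have finite free resolutions, such as a regular local ring or a polynomial ring over a field. Suppose $R$ is connective and $\pi_0R\to B$ is surjective with nilpotent kernel $J$. Suppose also that the total homotopy of the fiber of $R\to B$ is a finitely generated $\pi_0R$-module. Then $R$ is Artin.

To see this, refine the Postnikov tower of $R$ by the powers of $J$. By \cite[Theorem 7.4.1.26]{HA}, each step is a square-zero extension by a shift of a finitely generated $B$-module. It factors into elementary extensions as in the proof of Theorem \ref{postnikov}.

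For $B=\FF_p$ the argument also applies when $n=1$, since $\FF_p$-bimodules are symmetric. With $\Bbbk$ the sphere spectrum $\mathbb S$, the Artin algebras are then exactly the connective $\cE_n$-rings $R$ over $\FF_p$ with $\bigoplus_j\pi_jR$ finite and $\pi_0R$ local. Theorem \ref{A} classifies formal moduli problems on these rings.
\end{example}

\begin{example}
Take $\Bbbk=\mathbb S$ and $B=\ZZ$. Theorem \ref{postnikov} applies to $MU$, $ku$, $ko$ and $tmf$. It also applies to $\mathbb S$ itself, whose centralizer in $\ZZ$ is $\ZZ$. So every closed oriented $n$-manifold $M$ gives a presentation of the sphere spectrum,
\[
\mathbb S~\simeq~\mathsf{End}_{\int_M\cZ}\Bigl(\int_M\ZZ\Bigr)~,
\]
where $\cZ$ is the center of $\ZZ$ as an $n$-disk ring spectrum.
\end{example}

\subsection{Case $n=1$}
Let $G$ be trivial and $M=S^1$. Factorization homology is then Hochschild homology, and the centralizer of $R\to B$ is the Hochschild cohomology of $R$ with coefficients in $B$. Over the sphere spectrum, Theorems \ref{affine} and \ref{postnikov} give the following.

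\begin{cor}
Let $R\to B$ be a map of associative ring spectra, with $B$ connective and bounded above. Suppose either that $R$ is an Artin thickening of $B$, or that $R$ is connective with $\pi_0R=B=\ZZ$ and finitely generated homotopy groups. Then
\[
\THH_*(R)~\simeq~\Hom_{\THH_*(\THH^*(B))}\Bigl(\THH_*\bigl(\THH^*(R;B)\bigr),~\THH_*(B)\Bigr)~.
\]
\end{cor}

The same statement for Artin thickenings holds over any $\Bbbk$. For $B=\Bbbk$ a field, it is the duality between the Hochschild homologies of an algebra and its Koszul dual from \cite[\S4]{AF19}.

\end{document}
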